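\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathtools,cite}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Db}{\overline{D}}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wid}{wd}
\newcommand{\KE}{K\"ahler--Einstein}

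\begin{document}
\title[Mutation-equivalent K\"ahler--Einstein polygons]{Mutation-Equivalent K\"ahler--Einstein Polygons are Isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a mutation-equivalence class of Fano polygons contains at most one \KE\ polygon. Hall proved uniqueness among the polygons which are symmetric or \KE\ triangles, and left the general case open. In fact, we show that the piecewise linear map induced by any sequence of mutations between two \KE\ polygons is linear. The proof turns the barycentre condition into a nef class on a rational surface, and shows that this class minimises self-intersection.

The dimension cannot be raised. In every dimension at least three, the number of \KE\ polytopes in a mutation-equivalence class is finite but can be arbitrarily large, even if only centrally symmetric polytopes are counted.
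\end{abstract}
\maketitle

\section{Introduction}
The Fanosearch programme of Coates--Corti--Galkin--Golyshev--Kasprzyk~\cite{CCGGK} aims to classify Fano varieties through their mirror Laurent polynomials. The Newton polytope of such a mirror is a \emph{Fano polytope}: a lattice polytope~$P$ with primitive vertices which has the origin as an interior point. Its spanning fan defines a toric Fano variety~$X_P$, to which the original variety is expected to degenerate. Different degenerations should be linked by \emph{mutation}~\cite{ACGK}, and Ilten~\cite{Ilten} proved that a mutation from~$P$ to~$Q$ places~$X_P$ and~$X_Q$ in a common flat family.

Mutation-equivalence classes are often infinite, so one would like them to have preferred members. For polygons, Kasprzyk--Nill--Prince~\cite{KNP} use the \emph{minimal} ones, whose area no single mutation decreases. However, a class can have several of these.

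K-stability offers another candidate. The variety~$X_P$ carries a \KE\ metric precisely when the dual polytope~$P^*$ has its barycentre at the origin; this is due to Wang--Zhu~\cite{WZ} when~$X_P$ is smooth and to Berman--Berndtsson~\cite{BB} in general. Such a polytope~$P$ is called \emph{\KE}. Examples are the \emph{symmetric} polytopes of Batyrev--Selivanova~\cite{BS}, for which no non-zero point is fixed by all automorphisms. Hall proved the following.

\begin{theorem}[{\cite[Theorem~1.4]{Hall}}]\label{thm:hall}
Let~$P$ and~$Q$ be mutation-equivalent Fano polygons, each of which is symmetric or a \KE\ triangle. Then~$P\cong Q$.
\end{theorem}

Hwang--Kim~\cite{HK} had conjectured that there are no other \KE\ polygons. Hall disproved this, and also found \KE\ polygons which are not minimal~\cite[Propositions~1.5 and~1.6]{Hall}. Uniqueness for arbitrary \KE\ polygons was left as an open question in~\cite[\S5.1]{Hall}. Our main result answers it.

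\begin{theorem}\label{thm:main}
Mutation-equivalent \KE\ Fano polygons are isomorphic.
\end{theorem}

We prove a more precise statement, Theorem~\ref{thm:linear}. A sequence of mutations from~$P$ to~$Q$ induces a piecewise linear bijection from~$P^*$ to~$Q^*$, and we show that this bijection is linear whenever~$P$ and~$Q$ are both \KE. The vertices need only be rational. Note that the uniqueness of K-polystable degenerations~\cite{BX} does not apply directly: it compares two limits of one family, whereas~$X_P$ and~$X_Q$ are only joined by a chain of families.

Theorem~\ref{thm:main} has a consequence which does not mention mutation. Conjecture~A of~\cite{ACC} states that sending a Fano polygon~$P$ to a generic $\QQ$-Gorenstein deformation of~$X_P$ gives an injection from mutation-equivalence classes to $\QQ$-Gorenstein deformation classes. The smoothable case is~\cite[Theorem~1.2]{KNP}; see also~\cite{Lutz}. For the general case, Corti~\cite{Corti} sketches a proof due to Hacking. Combining this statement with Theorem~\ref{thm:main} immediately gives the following, which is the only place where we rely on it.

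\begin{corollary}[given {\cite[Conjecture~A]{ACC}}; see~\cite{Corti}]
Two \KE\ toric del~Pezzo surfaces which are $\QQ$-Gorenstein deformation-equivalent are isomorphic.
\end{corollary}

We also determine what happens in the remaining dimensions. Uniqueness is not to be expected there: a computer search through mutations already produced three K-polystable toric threefolds in the work of Abban--Cheltsov--Kasprzyk--Liu--Petracci on quartic threefolds~\cite{ACKLP}. We show that there is no bound at all, even under the symmetry hypothesis of Theorem~\ref{thm:hall}.

\begin{theorem}\label{thm:higher}
Let~$d\ge3$. Each mutation-equivalence class of $d$-dimensional Fano polytopes contains finitely many \KE\ polytopes, up to isomorphism. There are classes containing arbitrarily many pairwise non-isomorphic centrally symmetric, and hence \KE, polytopes.
\end{theorem}

Let us outline the proof of Theorem~\ref{thm:main}. Following Gross--Hacking--Keel~\cite{GHKcluster} and Lutz~\cite{Lutz}, we attach to~$P$ a rational surface with an anticanonical cycle, whose Picard lattice is unchanged by mutation. When~$P$ is \KE, the area measure on~$P^*$ defines a nef class~$A_P$ on this surface. A second \KE\ polygon~$Q$ defines a class~$A_Q$ with the same degrees on the cycle. As in Noether's reduction of plane Cremona maps, we use reflections to make~$A_P\cdot A_Q$ as small as possible. We then prove that~$A_Q^2>A_P^2$ unless the two classes coincide. Since~$P$ and~$Q$ play the same role, the classes must coincide.

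The paper is organised as follows. In~\S\ref{sec:prelims}, we fix notation and construct the surface and the class~$A_P$. In~\S\ref{sec:unique}, we constrain the long edges of a \KE\ polygon, deduce the inequality, and prove Theorem~\ref{thm:main}. In~\S\ref{sec:higher}, we prove Theorem~\ref{thm:higher}.

\section{Preliminaries}\label{sec:prelims}
\subsection{Polygons and their seeds}
Let~$N\cong\ZZ^2$ be a lattice, and orient its dual~$M\coloneqq\Hom(N,\ZZ)$. All polygons and segments are convex and have rational vertices. For a polygon or segment~$B\subset N_\RR$ and~$u\in M_\RR$, put
\[
h_B(u)\coloneqq-\min_{p\in B}u(p),\qquad \wid_B(u)\coloneqq h_B(u)+h_B(-u).
\]
For primitive~$v\in M$, let~$\ell_B(v)$ be the lattice length of the face of~$B$ on which~$v$ is minimal. We call~$v$ a \emph{normal} of~$B$ if~$\ell_B(v)>0$. Thus normals point inwards, and a segment has two opposite normals.

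The function~$\ell_B$ is additive under Minkowski sum and satisfies~$\sum_v\ell_B(v)v=0$. Conversely, each non-zero relation among finitely many primitive vectors, with non-negative rational coefficients, comes from some~$B$, which is unique up to translation. Following either side of~$B$ from the minimum of~$u$ to its maximum gives
\begin{equation}\label{eq:width}
\wid_B(u)=\sum_{\det(u,v)>0}\ell_B(v)\,|\det(u,v)|=\sum_{\det(u,v)<0}\ell_B(v)\,|\det(u,v)|.
\end{equation}

Until~\S\ref{sec:higher}, the letters~$P$ and~$Q$ denote polygons with the origin in their interior. They need not be Fano. They are \emph{isomorphic} if an element of~$\GL(N)$ takes one to the other. The dual of~$P$ is~$P^*=\set{u\in M_\RR: h_P(u)\le1}$, and its vertices are the points~$v/h_P(v)$ for the normals~$v$ of~$P$.

\begin{definition}
The \emph{seed} of~$P$ is the list~$w_1,\dots,w_n$ in which each primitive~$v\in M$ appears
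\[
k_P(v)\coloneqq\lfloor \ell_P(v)/h_P(v)\rfloor
\]
times.
\end{definition}

The seed consists of the normals to the \emph{long} edges, in the terminology of~\cite{Hall}. For a Fano polygon, it has one entry for each primitive T-cone; compare~\cite{KNP}.

\subsection{Mutations and transition maps}
Let~$w$ belong to the seed of~$P$, and let~$f\in N$ be primitive with~$w(f)=0$. The \emph{mutation} of~$P$ with respect to~$(w,f)$ is the polygon~$Q$ given by
\[
Q^*=\varphi(P^*),\qquad\text{where}\quad \varphi(u)\coloneqq u-\min\set{0,u(f)}\,w.
\]
Concretely, each slice~$P\cap\set{w=t}$ is a segment parallel to~$f$, and we move its endpoint in the direction of~$f$ by~$tf$. So one side of~$P$ stays fixed and the other undergoes a unimodular shear. We have~$h_Q\circ\varphi=h_P$, $\ell_Q(\pm w)=\ell_P(\pm w)\mp h_P(\pm w)$, and~$\ell_Q(\varphi(v))=\ell_P(v)$ for~$v\ne\pm w$. Therefore
\begin{equation}\label{eq:seed}
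k_Q(\pm w)=k_P(\pm w)\mp1,\qquad k_Q(\varphi(v))=k_P(v)\quad\text{for }v\neq\pm w.
\end{equation}
For Fano polygons, this is the definition of~\cite{ACC}. Each mutation of Fano polygons in the sense of~\cite{ACGK} is a composite of these mutations and an isomorphism.

\begin{definition}
The polygons~$P$ and~$Q$ are \emph{mutation-equivalent} if they are joined by a finite sequence of mutations and isomorphisms. The composite~$\Phi\colon M_\RR\to M_\RR$ of the corresponding maps on the dual side is called a \emph{transition map} from~$P$ to~$Q$.
\end{definition}

A transition map is a piecewise linear homeomorphism which preserves~$M$, preserves area, and takes~$P^*$ onto~$Q^*$.

\subsection{The surface of a polygon}\label{sec:surface}
Let~$\Sigma$ be a smooth complete fan in~$M_\RR$, and let~$V$ be its set of primitive ray generators. We say that~$\Sigma$ is \emph{adapted} to~$P$ if~$V$ contains the normals of~$P$, the vectors~$-w_i$, and all primitive vectors of the form~$-w_i-w_j$. Let~$\Yb$ be the complex toric surface of such a fan, with boundary divisors~$\Db_v$ for~$v\in V$.

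We use some standard facts about toric surfaces. A class in~$\Pic(\Yb)_\QQ$ is determined by its degrees~$c_v$ on the curves~$\Db_v$, and the only constraint on these rational numbers is~$\sum c_vv=0$. The class is ample when all~$c_v$ are positive. If~$B$ is a polygon or segment whose normals lie in~$V$, we also write~$B$ for the class of~$\sum h_B(v)\Db_v$. This class is invariant under translation and additive under Minkowski sum, and
\[
B\cdot\Db_v=\ell_B(v),\qquad B\cdot B'=\sum_{v}h_B(v)\ell_{B'}(v),\qquad B^2=2\operatorname{area}(B).
\]
For an ample class~$A$, we have~$A\cdot B>0$, and comparing~$h_B$ with~$h_{B'}$ shows that
\begin{equation}\label{eq:monotone}
A\cdot B'<A\cdot B\quad\text{if a translate of~$B'$ is a proper subset of~$B$.}
\end{equation}

Choose distinct points~$p_j\in\Db_{w_j}$, for~$j=1,\dots,n$, none of them fixed by the torus. Let~$Y_P\to\Yb$ be their blow-up, with exceptional curves~$E_j$. Using pullback, we write
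\[
\Pic(Y_P)=\Pic(\Yb)\oplus\bigoplus_{j=1}^n\ZZ E_j.
\]
The strict transform of~$\Db_v$ is~$D_v=\Db_v-\sum_{w_j=v}E_j$, and~$D\coloneqq\sum D_v$ is anticanonical. The lattice~$\Pic(Y_P)$ and the classes~$D_v$ do not depend on the positions of the points. This surface, and the divisor~$L$ in the next proof, appear in~\cite[\S3]{Lutz}.

\begin{definition}
A class~$\Gamma\in\Pic(Y_P)$ is \emph{positive} if~$\Gamma\cdot D_v\ge0$ for all~$v$, $\Gamma\cdot D>0$, and~$\Gamma^2+\Gamma\cdot D\ge0$. A class~$\alpha\in\Pic(Y_P)$ is a \emph{root} if~$\alpha^2=-2$ and~$\alpha\cdot D_v=0$ for all~$v$.
\end{definition}

For example, each~$E_j$ is positive. A root~$\alpha$ defines a reflection~$s_\alpha(\Gamma)\coloneqq\Gamma+(\Gamma\cdot\alpha)\alpha$, which is an isometry fixing every~$D_v$. The use of these reflections for anticanonical cycles goes back to Looijenga~\cite{Looijenga}; see also~\cite{GHKmoduli}. We need only their numerical properties.

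\begin{lemma}\label{lem:effective}
Every positive class on~$Y_P$ is effective.
\end{lemma}
\begin{proof}
Consider the effective $\QQ$-divisor~$L\coloneqq\sum_vh_P(v)D_v$, whose class is~$P-\sum_jh_P(w_j)E_j$. We have~$L\cdot D_v=\ell_P(v)-k_P(v)h_P(v)\ge0$ for all~$v$, so~$L$ is nef. If~$\Gamma$ is positive, then~$L\cdot\Gamma>0$, and hence~$L\cdot(-D-\Gamma)<0$. By Serre duality,~$h^2(\Gamma)=h^0(-D-\Gamma)=0$. Riemann--Roch now gives~$h^0(\Gamma)\ge1+\frac12(\Gamma^2+\Gamma\cdot D)\ge1$.
\end{proof}

The next lemma is the familiar description of a mutation as an elementary transformation~\cite[\S3]{GHKcluster}.

\begin{lemma}\label{lem:isometry}
Let~$\Phi$ be a transition map from~$P$ to~$Q$. There is a fan~$\Sigma$ adapted to~$P$ such that~$\Phi$ is linear on its cones and~$\Phi(\Sigma)$ is adapted to~$Q$, and such that, for these fans, there is an isometry
\begin{equation}\label{eq:theta}
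\theta\colon\Pic(Y_Q)\xrightarrow{\ \sim\ }\Pic(Y_P)\qquad\text{with}\quad\theta(D_{\Phi(v)})=D_v\ \text{ for all }v\in V.
\end{equation}
\end{lemma}
\begin{proof}
For each polygon in the sequence defining~$\Phi$, an adapted fan is required to contain finitely many rays. Pull all of these rays back to the start of the sequence, and let~$\Sigma$ be a smooth complete fan containing them. At a mutation with respect to~$(w,f)$, the current fan contains the rays through~$\pm w$. So~$\varphi$ is linear and unimodular on its cones, and the next fan is again smooth and adapted. It thus suffices to construct~$\theta$ for a single mutation.

Choose a basis of~$M$ in which~$w=(0,1)$ and~$f$ is the first coordinate, and let~$(\xi,\eta)$ be the corresponding coordinates on the torus. The toric surfaces of~$\Sigma$ and~$\varphi(\Sigma)$ are both fibred over~$\PP^1$ by~$\xi$, with sections~$\Db_{\pm w}$. Consider the birational map
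\[
(\xi,\eta)\longmapsto\bigl(\xi,\eta/(1+\xi)\bigr)
\]
between them. The function~$1+\xi$ is a unit near~$\xi=0$, and is~$\xi$ times a unit near~$\xi=\infty$. So the map is an isomorphism away from the fibre~$\xi=-1$, and it takes~$\Db_v$ to~$\Db_{\varphi(v)}$. It blows up the point where that fibre meets~$\Db_w$, and then contracts the strict transform of the fibre to a point of~$\Db_{-w}$.

Take the blown-up point to be one of the~$p_j$, and choose the others away from this fibre. By~\eqref{eq:seed}, the resulting surface~$Y_P$ is also a choice of~$Y_Q$, with the same boundary. This gives~$\theta$.
\end{proof}

\subsection{K\"ahler--Einstein polygons and their nef classes}
We call~$P$ \emph{\KE} if~$\int_{P^*}u\,du=0$. We use this condition in two ways. The first is the classical Minkowski--Radon inequality, whose short proof we include.

\begin{lemma}\label{lem:radon}
Let~$P$ be \KE\ and let~$0\neq v\in M$. Then~$\wid_P(v)\le3h_P(v)$, and equality forces~$P$ to be a triangle.
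\end{lemma}
\begin{proof}
Suppose that~$h_P(-v)\ge2h_P(v)$, and choose~$p\in P$ with~$v(p)=h_P(-v)$. On~$P^*$, the function~$u\mapsto u(p)$ is at least~$-1$, and takes the value~$h_P(-v)/h_P(v)\ge2$ at~$v/h_P(v)$. Let~$\lambda(t)$ be the length of the slice of~$P^*$ on which it equals~$t$, and put~$\lambda_0(t)\coloneqq\lambda(0)(1-t/2)$. Since~$\lambda$ is concave on its support,~$\lambda\le\lambda_0$ on~$[-1,0]$ and~$\lambda\ge\lambda_0$ on~$[0,2]$. Hence
\[
0=\int t\lambda(t)\,dt\ge\int_{-1}^2t\lambda_0(t)\,dt=0.
\]
So~$\lambda$ is supported on~$[-1,2]$ and agrees there with~$\lambda_0$. It follows that~$h_P(-v)=2h_P(v)$ and that~$P^*$ is a triangle.
\end{proof}

The second use is to produce a divisor class. For~$v\in V$, let~$\psi_v$ be the function on~$M_\RR$ which is linear on the cones of~$\Sigma$, equals~$1$ at~$v$, and vanishes on the rest of~$V$. Define the positive rational numbers
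\[
\mu_v(P)\coloneqq\int_{P^*}\psi_v(u)\,du.
\]
Since~$u=\sum_v\psi_v(u)v$, the polygon~$P$ is \KE\ if and only if~$\sum_v\mu_v(P)v=0$.

\begin{definition}
Let~$P$ be \KE. We denote by~$A_P$ the ample class in~$\Pic(\Yb)_\QQ$ with~$A_P\cdot\Db_v=\mu_v(P)$ for all~$v\in V$, and also its pullback to~$Y_P$.
\end{definition}

On~$Y_P$, the class~$A_P$ is nef, and the~$E_j$ are the only irreducible curves on which it has degree zero. In the setting of Lemma~\ref{lem:isometry}, we have~$\psi_{\Phi(v)}\circ\Phi=\psi_v$, and so~$\mu_{\Phi(v)}(Q)=\mu_v(P)$. Thus, if both polygons are \KE, each isometry as in~\eqref{eq:theta} satisfies
\begin{equation}\label{eq:degrees}
\theta(A_Q)\cdot D_v=A_P\cdot D_v\quad\text{for all }v\in V.
\end{equation}

\section{At most one K\"ahler--Einstein polygon}\label{sec:unique}
The goal of this section is the following result, which contains Theorem~\ref{thm:main}.

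\begin{theorem}\label{thm:linear}
Let~$P$ and~$Q$ be \KE\ polygons with rational vertices. Then every transition map from~$P$ to~$Q$ belongs to~$\GL(M)$. In particular, if~$P$ and~$Q$ are mutation-equivalent, then~$P\cong Q$.
\end{theorem}

\subsection{Constraints on the long edges}
In this subsection, we drop the subscript~$P$ from~$h$, $\ell$, $k$, and~$\wid$. We first bound the determinants within the seed by comparing lengths with widths. The same comparison is made for centrally symmetric polygons in~\cite[Lemma~3.5]{Hall}.

\begin{lemma}\label{lem:det}
Let~$P$ be \KE. Then one of the following holds:
\begin{itemize}
\item[(i)] $|\det(w_i,w_j)|\le2$ for all~$i,j$;
\item[(ii)] $P$ is a triangle and, for some~$q\in\set{1,3}$, its normals satisfy
\[
v_1+v_2+qv_3=0,\qquad|\det(v_1,v_2)|=3,\qquad k(v_1)=k(v_2)=1,\qquad k(v_3)=q^2.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that~$v_1,v_2$ lie in the seed and~$\delta\coloneqq|\det(v_1,v_2)|\ge3$. By~\eqref{eq:width} and Lemma~\ref{lem:radon},
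\[
3h(v_2)\le\delta\,\ell(v_2)\le\wid(v_1)\le3h(v_1),
\]
and likewise with the indices exchanged. So equality holds throughout. Thus~$P$ is a triangle,~$\delta=3$, and~$\ell(v_1)=h(v_1)=h(v_2)=\ell(v_2)$.

Let~$v_3$ be the third normal. The vertices~$v_i/h(v_i)$ of~$P^*$ sum to zero, so~$v_1+v_2+qv_3=0$ with~$q=h(v_1)/h(v_3)$. This is an integer because~$v_3$ is primitive, and it divides~$3$ because~$q\,|\det(v_1,v_3)|=3$. Finally,~$\sum\ell(v_i)v_i=0$ gives~$\ell(v_3)=q\,\ell(v_1)=q^2h(v_3)$.
\end{proof}

To describe case~(i), we name some vectors and polygons. Given a basis~$e_1,e_2$ of~$M$, put
\[
a\coloneqq e_1-e_2,\qquad b\coloneqq-e_1-e_2.
\]
In the dual coordinates on~$N$, define the following.
\[
\begin{array}{c|l|l}
&\text{vertices}&\text{normals}\\ \hline
F&(0,0),\ (1,0)&\pm e_2\\
F'&(0,0),\ (0,1)&\pm e_1\\
G&(0,0),\ (1,1)&\pm a\\
T_+&(0,0),\ (1,0),\ (0,1)&b,\ e_1,\ e_2\\
T_-&(0,0),\ (-1,0),\ (0,1)&a,\ -e_1,\ e_2\\
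T&(-1,0),\ (1,0),\ (0,1)&a,\ b,\ e_2
\end{array}
\]
All edge lengths are~$1$, except that~$\ell_T(e_2)=2$. A \emph{primitive segment} is a lattice segment of length~$1$, and a \emph{unimodular triangle} is a lattice triangle of area~$1/2$. Minkowski decompositions are understood up to translation.

\begin{lemma}\label{lem:decompose}
Let~$Z$ be a polygon or segment, and let~$S$ be its set of normals. Suppose that~$|\det(v,v')|\le2$ for all~$v,v'\in S$. Then, for a suitable basis of~$M$, one of the following holds:
\begin{itemize}
\item[(a)] $Z$ is a non-negative Minkowski combination of primitive segments and unimodular triangles;
\item[(b)] $Z=xT+y_+T_++y_-T_-+zF$, with~$x>0$ and~$y_+,y_-,z\ge0$;
\item[(c)] $S$ contains~$a$, $-a$, $b$, and~$e_2$.
\end{itemize}
\end{lemma}
\begin{proof}
The cone of non-negative relations among the elements of~$S$ is generated by the relations of minimal support. These are the relations~$v+(-v)=0$, which correspond to primitive segments, and relations~$c_1v_1+c_2v_2+c_3v_3=0$ among pairwise independent vectors. In the latter, we may take~$c_1=|\det(v_2,v_3)|$, and so on, so that~$c_i\in\set{1,2}$. If all the~$c_i$ equal~$1$, we get a unimodular triangle.

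Suppose instead that~$c_3=2$. Then~$v_1\equiv v_2\not\equiv0$ modulo~$2M$, and reducing the relation modulo~$2$ gives~$c_1=c_2$. If both were~$2$, then~$v_3=-v_1-v_2$ would lie in~$2M$. So~$c_1=c_2=1$, and there is a basis in which~$(v_1,v_2,v_3)=(a,b,e_2)$.

Assume that~(a) fails. By the above, we may suppose that~$a,b,e_2\in S$. The bounds on~$\det(v,a)$ and~$\det(v,b)$ now give
\begin{equation}\label{eq:eight}
S\subseteq\set{\pm e_1,\pm e_2,\pm a,\pm b}.
\end{equation}
Changing the sign of~$e_1$ exchanges~$a$ and~$b$. So, if~$S$ contains~$-a$ or~$-b$, we are in case~(c). Otherwise, a minimal relation with three terms involves~$e_2$, one of~$a,e_1$, and one of~$b,-e_1$. Thus~$Z$ is a non-negative combination of~$T$, $T_\pm$, $F$, and~$F'$. Comparing edge lengths shows that~$T+F'=T_++T_-$, so we can eliminate one of~$T$ and~$F'$. As~(a) fails, we obtain~(b).
\end{proof}

For a \KE\ polygon, the configuration in~(c) nearly determines the seed.

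\begin{lemma}\label{lem:special}
Let~$P$ be a \KE\ polygon whose seed contains~$a$, $-a$, $b$, and~$e_2$. Then the seed contains no other vectors, and~$k(a)=k(-a)=k(b)=1$.
\end{lemma}
\begin{proof}
Since~$P$ is not a triangle, the inequality in Lemma~\ref{lem:radon} is always strict, and case~(i) of Lemma~\ref{lem:det} holds. So the seed is drawn from the eight vectors in~\eqref{eq:eight}. Rescaling~$P$ does not affect its seed, so assume that~$h(b)=1$. From~\eqref{eq:width} and~$\ell\ge kh$, we obtain
\begin{align}
\wid(a)&\ge2k(b)+k(-e_1)h(-e_1)+k(-e_2)h(-e_2),\label{eq:w1}\\
\wid(a)&\ge2k(-b)h(-b),\label{eq:w2}\\
3>\wid(b)&\ge2k(-a)h(-a)+h(e_2),\label{eq:w3}\\
3>\wid(b)&\ge2k(a)h(a)+k(e_1)h(e_1).\label{eq:w4}
\end{align}
By~\eqref{eq:w1},~$\wid(a)\ge2$, and so~$h(\pm a)>2/3$. Next,~\eqref{eq:width} gives~$\wid(e_1)\ge h(a)+1$ and~$\wid(e_2)\ge h(-a)+1$. Both exceed~$5/3$, so
\begin{equation}\label{eq:59}
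h(\pm e_1)>5/9,\qquad h(\pm e_2)>5/9.
\end{equation}

Along the edge with normal~$-a$, the function~$b$ is at least~$-1$ and ranges over an interval of length~$2\ell(-a)\ge2h(-a)$. So this edge has a point~$p$ with~$a(p)=h(-a)$ and~$b(p)\ge2h(-a)-1$. Evaluating~$-2e_2=a+b$ at~$p$ gives the first of the inequalities
\begin{equation}\label{eq:corner}
2h(e_2)\ge3h(-a)-1,\qquad2h(e_1)\ge3h(a)-1.
\end{equation}
The second follows in the same way from the edge with normal~$a$ and the identity~$-2e_1=b-a$.

Substituting the first inequality into~\eqref{eq:w3} gives~$h(-a)<1$. Since~$\wid(a)\ge2$, we get~$h(a)>1$, and then~$h(e_1)>1$ by~\eqref{eq:corner}. Now~\eqref{eq:w4} forces~$k(a)=1$, $k(e_1)=0$, and~$h(a)<3/2$. Hence~$\wid(a)<5/2$, so~\eqref{eq:w1} and~\eqref{eq:59} force~$k(b)=1$ and~$k(-e_1)=k(-e_2)=0$. If~$k(-a)\ge2$, the right side of~\eqref{eq:w3} would exceed~$8/3+5/9>3$; thus~$k(-a)=1$. Finally,~$h(-b)=\wid(b)-1\ge2h(a)-1>h(a)$. So~$2h(-b)>\wid(a)$, and~\eqref{eq:w2} gives~$k(-b)=0$.
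\end{proof}

\subsection{An inequality for self-intersections}
We now come to the extremal property of~$A_P$.

\begin{proposition}\label{prop:key}
Let~$P$ be \KE, fix an adapted fan, and write~$A\coloneqq A_P$. Let~$C\in\Pic(Y_P)_\QQ$ satisfy the following conditions:
\begin{itemize}
\item[(1)] $C\cdot D_v=A\cdot D_v$ for all~$v\in V$;
\item[(2)] $C\cdot\Gamma\ge0$ for every positive class~$\Gamma$;
\item[(3)] $C\cdot\alpha\ge0$ for every root~$\alpha$ with~$A\cdot\alpha>0$.
\end{itemize}
Then either~$C=A$ or~$C^2>A^2$.
\end{proposition}

We first translate the hypotheses into linear inequalities. Put~$m_j\coloneqq C\cdot E_j$, which is non-negative by~(2). For~$v\in V$, let~$r_1(v)\ge r_2(v)\ge\cdots$ be the numbers~$m_j$ with~$w_j=v$, arranged in decreasing order and followed by zeros.

\begin{lemma}\label{lem:hollow}
Assume the hypotheses of Proposition~\ref{prop:key}. Let~$B$ be a primitive segment, or a lattice polygon without interior lattice points, whose normals lie in~$V$. Then
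\[
C\cdot B\ge\sum_{v\in V}\ \sum_{i=1}^{\ell_B(v)}r_i(v).
\]
\end{lemma}
\begin{proof}
The right side equals~$\sum_{j\in I}m_j$ for a set~$I$ which contains, for each~$v$, at most~$\ell_B(v)$ indices~$j$ with~$w_j=v$. Let~$\Gamma\coloneqq B-\sum_{j\in I}E_j$ and~$\beta\coloneqq\sum_v\ell_B(v)$. We have~$B^2=\beta-2$; this is clear for a primitive segment, and is Pick's formula for a polygon. So
\[
\Gamma\cdot D_v\ge0\ \text{ for all }v,\qquad\Gamma\cdot D=\beta-|I|,\qquad\Gamma^2=\beta-|I|-2.
\]
If~$|I|<\beta$, then~$\Gamma$ is positive. If~$|I|=\beta$, then~$\Gamma$ is a root with~$A\cdot\Gamma=A\cdot B>0$. In both cases,~$C\cdot\Gamma\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Write~$C=A+Z-\sum_jm_jE_j$ with~$Z\in\Pic(\Yb)_\QQ$. Condition~(1) says that~$Z\cdot\Db_v=\sum_ir_i(v)$ for all~$v$. If every~$m_j$ vanishes, then~$Z=0$ and~$C=A$. Otherwise,~$Z$ is the class of a polygon or segment with
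\[
\ell_Z(v)=\sum_ir_i(v).
\]
In particular, its normals belong to the seed of~$P$. We must show that
\begin{equation}\label{eq:Delta}
\Delta\coloneqq C^2-A^2=2A\cdot Z+Z^2-\sum_jm_j^2=A\cdot Z+\Bigl(C\cdot Z-\sum_jm_j^2\Bigr)
\end{equation}
is positive. We will use the bounds
\begin{equation}\label{eq:squares}
\sum_ir_i(v)^2\le r_1(v)^2+r_2(v)\bigl(\ell_Z(v)-r_1(v)\bigr)\le\ell_Z(v)\,r_1(v).
\end{equation}
By Lemma~\ref{lem:det}, there are four cases: the three cases of Lemma~\ref{lem:decompose} for~$Z$, and the triangles of Lemma~\ref{lem:det}(ii).

\medskip\noindent
\emph{Case (a).} Apply Lemma~\ref{lem:hollow} to each segment and triangle occurring in~$Z$, and sum with the corresponding coefficients. Together with~\eqref{eq:squares}, this gives
\[
C\cdot Z\ge\sum_v\ell_Z(v)r_1(v)\ge\sum_jm_j^2.
\]
Hence~$\Delta\ge A\cdot Z>0$.

\medskip\noindent
\emph{Case (b).} Here~$Z=xT+y_+T_++y_-T_-+zF$ with~$x>0$. The seed contains~$a$, $b$, and~$e_2$. Since~$\Sigma$ is adapted,~$V$ therefore contains~$-e_2$, as well as~$-e_1=-a-e_2$ and~$e_1=-b-e_2$. Write
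\[
r\coloneqq r_1(e_2),\qquad r'\coloneqq r_2(e_2),\qquad\nu\coloneqq x+y_++y_-+z,
\]
so that~$\ell_Z(e_2)=x+\nu$. Applying Lemma~\ref{lem:hollow} to the four summands gives
\[
C\cdot Z\ge\nu r+xr'+\sum_{v\ne e_2}\ell_Z(v)r_1(v).
\]
On the other hand, by~\eqref{eq:squares},
\[
\sum_ir_i(e_2)^2\le r^2+r'(x+\nu-r)=\nu r+xr'+(r-\nu)(r-r').
\]
It follows that~$\Delta\ge A\cdot Z-(r-\nu)(r-r')$. Now~$Z\cdot F=x+y_++y_-\le\nu$, so Lemma~\ref{lem:hollow} for~$F$ gives~$r-\nu\le A\cdot F$. Also~$0\le r-r'\le\ell_Z(e_2)$. Therefore
\[
\Delta\ge A\cdot Z-\ell_Z(e_2)\,A\cdot F.
\]
This is positive by~\eqref{eq:monotone}, since~$\ell_Z(e_2)F$ is a translate of an edge of the polygon~$Z$.

\medskip\noindent
\emph{Case (c).} By Lemma~\ref{lem:special}, the normals of~$Z$ are exactly~$\pm a$, $b$, and~$e_2$. So~$Z=xT+yG$ with~$x,y>0$. Each of~$\pm a$ and~$b$ occurs once in the seed, and the corresponding multiplicities are
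\[
r_1(a)=x+y,\qquad r_1(-a)=y,\qquad r_1(b)=x.
\]
Define~$r$ and~$r'$ as in case~(b), and put
\[
s\coloneqq A\cdot T,\qquad g\coloneqq A\cdot G,\qquad y'\coloneqq g+x-y,\qquad R\coloneqq\sum_ir_i(e_2)^2.
\]
As before, the normals of~$T_-$ lie in~$V$. We have~$T^2=T\cdot G=T\cdot T_-=2$, $G\cdot T_-=1$, and~$G^2=0$. So~\eqref{eq:Delta} becomes
\begin{equation}\label{eq:Delta_c}
\Delta=2xs+2yg+(2x^2+4xy)-(x+y)^2-y^2-x^2-R=2xs+2yy'-R.
\end{equation}
Applying Lemma~\ref{lem:hollow} to~$G$, $T$, and~$T_-$ gives, respectively,
\begin{equation}\label{eq:three}
y\le y',\qquad r+r'\le s+y,\qquad 2(r-x)\le2A\cdot T_-<s+g.
\end{equation}
The final strict inequality is~\eqref{eq:monotone}: the triangle~$\conv\set{(-1,0),(1,0),(1,2)}$ is a translate of~$2T_-$, and it is properly contained in~$T+G=\conv\set{(-1,0),(1,0),(2,1),(1,2)}$.

Let~$c\coloneqq\max\set{r-x,0}$ and~$\varepsilon\coloneqq2c-s$. Since~$r\le\ell_Z(e_2)=2x$, we have~$0\le c\le x$. Also~$cr=c(x+c)$. By~\eqref{eq:squares} and~\eqref{eq:three},
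\begin{align*}
R&\le r^2+r'(2x-r)=x(r+r')+(r-x)(r-r')\\
&\le(x-c)(r+r')+2cr\\
&\le(x-c)(s+y)+(s+\varepsilon)(x+c)=2xs+(x-c)y+\varepsilon(x+c).
\end{align*}
In view of~\eqref{eq:Delta_c}, it is enough to prove that
\begin{equation}\label{eq:goal}
2yy'>(x-c)y+\varepsilon(x+c).
\end{equation}
If~$\varepsilon\le0$, this follows from~$2y'\ge y+y'=g+x>x$.

Suppose that~$\varepsilon>0$. Then~$c=r-x$, and the third inequality in~\eqref{eq:three} gives~$\varepsilon<g$. The second gives~$x+c\le s+y$. Together with the first, this yields~$y'-\varepsilon\ge y-\varepsilon\ge x-c\ge0$. Hence
\[
yy'=\varepsilon(g+x-\varepsilon)+(y-\varepsilon)(y'-\varepsilon)>\varepsilon x+(y-\varepsilon)(x-c).
\]
The last term is non-negative, so~$2yy'>2\varepsilon x+(y-\varepsilon)(x-c)$. This is exactly~\eqref{eq:goal}.

\medskip\noindent
\emph{The triangles.} Finally, let~$P$ be as in Lemma~\ref{lem:det}(ii). Then~$Z=xB$, where~$x>0$ and~$B$ is the lattice triangle with normals~$v_1,v_2,v_3$ and edge lengths~$1,1,q$. We have~$B^2=|\det(v_1,v_2)|=3$. Each of~$v_1$ and~$v_2$ occurs once in the seed, with~$m_j=x$. If~$q=1$, the same holds for~$v_3$. Then~$\sum_jm_j^2=3x^2=Z^2$, and so~$\Delta=2A\cdot Z>0$.

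Let~$q=3$. Then~$B$ has width~$1$ with respect to~$v_3$, so it has no interior lattice points. Let~$H$ be the primitive segment with normals~$\pm v_3$. Write~$s\coloneqq A\cdot B$ and~$r_i\coloneqq r_i(v_3)$, so that~$\sum r_i=3x$. We have~$B\cdot H=1$, and~$3A\cdot H<s$ by~\eqref{eq:monotone}. Lemma~\ref{lem:hollow}, applied to~$H$ and~$B$, gives
\[
r_1\le x+A\cdot H,\qquad r_1+r_2+r_3\le s+x.
\]
The numbers~$t_i\coloneqq\min\set{r_i,x}$ lie in~$[0,x]$ and have sum at most~$3x$. As the~$r_i$ are decreasing, this implies that~$\sum t_ir_i\le x(r_1+r_2+r_3)$. Since~$r_i\le t_i+A\cdot H$, we obtain
\[
\sum_ir_i^2\le x(s+x)+3x\,A\cdot H<2xs+x^2.
\]
Thus~$\Delta=2xs+3x^2-2x^2-\sum_ir_i^2>0$.
\end{proof}

\subsection{The proof of uniqueness}
It remains to arrange that Proposition~\ref{prop:key} applies to both polygons at once.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let~$\Phi$ be a transition map from~$P$ to~$Q$, and choose~$\Sigma$ as in Lemma~\ref{lem:isometry}. Let~$\Theta$ be the non-empty set of all isometries satisfying~\eqref{eq:theta}. Each~$\theta\in\Theta$ identifies the positive classes of the two surfaces, and likewise their roots. Since~$A_P$ and~$A_Q$ are nef, Lemma~\ref{lem:effective}, applied on each surface, shows that both~$A_P$ and~$\theta(A_Q)$ are non-negative on all positive classes of~$Y_P$.

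Choose an integer~$\rho\ge1$ such that~$\rho A_P$ and~$\rho A_Q$ are integral. The class~$\rho A_Q$ is positive, so~$\rho^2A_P\cdot\theta(A_Q)$ is a non-negative integer. We may therefore choose~$\theta\in\Theta$ minimising it. Put~$C\coloneqq\theta(A_Q)$. For each root~$\alpha$, the isometry~$s_\alpha\circ\theta$ also lies in~$\Theta$, and hence
\[
(A_P\cdot\alpha)(C\cdot\alpha)=A_P\cdot s_\alpha(C)-A_P\cdot C\ge0.
\]
Together with~\eqref{eq:degrees}, this shows that~$C$ satisfies the hypotheses of Proposition~\ref{prop:key} for~$P$, and that~$\theta^{-1}(A_P)$ satisfies them for~$Q$. If~$C\ne A_P$, we obtain both~$A_Q^2>A_P^2$ and~$A_P^2>A_Q^2$. So~$\theta(A_Q)=A_P$.

Let~$E'$ be one of the exceptional curves in the construction of~$Y_Q$. The class~$\theta(E')$ is positive, hence effective, and~$A_P\cdot\theta(E')=A_Q\cdot E'=0$. It is thus a non-negative integral combination of the~$E_j$. Its square is~$-1$, so it equals one of them. The same argument applies to~$\theta^{-1}$, so~$\theta$ matches up the two sets of exceptional classes. Counting those which meet~$D_v$ gives~$k_Q(\Phi(v))=k_P(v)$. Therefore, on the two toric surfaces,
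\[
\Db_{\Phi(v)}^{\,2}=D_{\Phi(v)}^2+k_Q(\Phi(v))=D_v^2+k_P(v)=\Db_v^{\,2}\qquad\text{for all }v\in V.
\]

Three consecutive ray generators~$v',v,v''$ of~$\Sigma$ satisfy~$v'+v''=-(\Db_v^{\,2})\,v$, and we have just shown that their images under~$\Phi$ satisfy the same relation. So the element of~$\GL(M)$ which agrees with~$\Phi$ on one two-dimensional cone of~$\Sigma$ agrees with it on the neighbouring cones, and by induction on all of~$M_\RR$. As~$Q^*=\Phi(P^*)$, the polygons are isomorphic.
\end{proof}

\section{Discussion of higher dimensions}\label{sec:higher}
We finish by proving Theorem~\ref{thm:higher}, which is the combination of Propositions~\ref{prop:finite} and~\ref{prop:many} below. Mutations are now those of~\cite{ACGK}, and~$\vol$ denotes Euclidean volume on~$\RR^d$. Finiteness is a quick consequence of known results.

\begin{proposition}\label{prop:finite}
A mutation-equivalence class of $d$-dimensional Fano polytopes contains finitely many \KE\ polytopes, up to isomorphism.
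\end{proposition}
\begin{proof}
Mutations preserve~$\vol(P^*)$~\cite{ACGK}. If~$P^*$ has its barycentre at the origin, the Blaschke--Santal\'o inequality~\cite[\S10.5]{Schneider} bounds~$\vol(P)\vol(P^*)$ by the square of the volume of the unit ball. So the \KE\ members of a class have bounded volume. By Lagarias--Ziegler~\cite{LZ}, there are finitely many $d$-dimensional lattice polytopes of bounded volume up to affine unimodular equivalence. Each has only finitely many lattice points which could be the origin.
\end{proof}

For the examples, let~$U\coloneqq\conv\set{(0,0),(1,0),(0,1)}$. Given integers~$d\ge3$, $m\ge1$, and~$0\le i\le m/2$, define
\[
B_i\coloneqq\bigl(iU+(m-i)(-U)\bigr)\times[0,1]^{d-3},\qquad
P_i\coloneqq\conv\bigl((B_i\times\set{1})\cup(-B_i\times\set{-1})\bigr)\subset\RR^d.
\]

\begin{proposition}\label{prop:many}
The~$\lfloor m/2\rfloor+1$ polytopes~$P_i$ are centrally symmetric Fano polytopes. They are mutation-equivalent and pairwise non-isomorphic.
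\end{proposition}
\begin{proof}
Central symmetry is clear. The vertices are lattice points with last coordinate~$\pm1$, so they are primitive. The polytope
\[
K\coloneqq B_i+(-B_i)=m\bigl(U+(-U)\bigr)\times[-1,1]^{d-3}
\]
does not depend on~$i$, and the slice of~$P_i$ at height~$0$ is~$\frac12K$. Hence the origin is an interior point, and~$P_i$ is Fano.

We mutate with respect to the last coordinate, with factor~$-B_i\times\set{0}$. The only negative integer height is~$-1$. The slice there is a translate of the factor, so the mutation exists and replaces this slice by the point~$(0,-1)$. The slice at height~$1$ becomes~$K\times\set{1}$. The lattice points at height~$0$ are unchanged, and already lie in the convex hull of these two sets. So each~$P_i$ mutates to the same pyramid~$\conv\bigl(\set{(0,-1)}\cup(K\times\set{1})\bigr)$.

To distinguish the polytopes, we compute their volumes. The slice of~$P_i$ at height~$t\in[-1,1]$ is a translate of~$\bigl(c_+U+c_-(-U)\bigr)\times[0,1]^{d-3}$, where~$c_\pm=\frac12\bigl(m\pm t(2i-m)\bigr)$. Its $(d-1)$-dimensional volume is
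\[
\tfrac12\bigl(c_+^2+4c_+c_-+c_-^2\bigr)=\tfrac14\bigl(3m^2-t^2(m-2i)^2\bigr).
\]
Integrating gives~$\vol(P_i)=\frac32m^2-\frac16(m-2i)^2$, which is strictly increasing for~$0\le i\le m/2$.
\end{proof}

\begin{example}
Take~$d=3$ and~$m=2$. Then~$P_0$ is an octahedron of volume~$16/3$ and~$P_1$ is a hexagonal prism of volume~$6$. Both are \KE, and they are joined by two mutations, through a pyramid over a hexagon.
\end{example}

\end{document}
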